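\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\vol{\mathrm{vol}}
\newcommand\sys{\mathrm{sys}_{1}}
\newcommand\Ok{\mathcal{O}_{k}}
\newcommand\Q{\mathcal{Q}}
\newcommand\p{\mathfrak{p}}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Systole of congruence coverings via a determinant]{Systole of congruence coverings of arithmetic hyperbolic manifolds via a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Murillo's inequality
$$\sys(M_{I})\geq \frac{8}{n(n+1)}\log(\vol(M_{I}))-c$$
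for the principal congruence coverings $M_I$ of an arithmetic hyperbolic $n$-manifold of the first type. The length of a closed geodesic is bounded by taking the norm of one determinant, and the degree of the covering by counting points on spheres. The same argument applies to compact and non-compact manifolds.
\end{abstract}

\maketitle

\section{Introduction}

For a hyperbolic manifold $M$ of finite volume, the \emph{systole} $\sys(M)$ is the least length of a closed geodesic. Buser and Sarnak \cite{BS} found congruence coverings of arithmetic surfaces whose systole is at least $\frac43$ times the logarithm of the area, up to an additive constant. Katz, Schaps and Vishne \cite{KSV} extended this to all compact arithmetic surfaces, and obtained the factor $\frac23$ in dimension three. Murillo \cite{Mur} then treated every dimension $n$. For an arithmetic subgroup $\Gamma\subset\Spin(1,n)$ of the first type and ideals $I$ avoiding finitely many primes, his theorem states that the coverings $M_I=\Gamma(I)\backslash\mathbb{H}^n$ eventually satisfy
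\begin{equation}\label{result}
\sys(M_{I})\geq \frac{8}{n(n+1)}\log(\vol(M_{I}))-c,
\end{equation}
with $c$ independent of $I$. By the appendix of D\'oria and Murillo to \cite{Mur}, the factor $\frac{8}{n(n+1)}$ is optimal.

Emery, Kim and Murillo \cite{EKM} later proved an optimal bound for compact quaternionic hyperbolic manifolds. Lapan, Linowitz and Meyer \cite{LLM} and Kim \cite{Kim} treated wider classes of lattices, with smaller factors in the real hyperbolic case. All these proofs estimate lengths by means of traces.

Our aim is a simpler proof of \eqref{result}; the precise statement is Theorem~\ref{main}. As in \cite{BS,KSV,Mur}, we compare both the systole and the index of $\Gamma(I)$ with the norm $\N(I)$, and as in \cite{Mur} we let the spin group act on the Clifford algebra by left multiplication $L_s$. The two comparisons are made differently.

For the systole, \cite{Mur} computes the displacement of a point in Clifford coordinates and bounds it in terms of the real part $s_{\mathbb{R}}$ of $s$, which is a normalized trace. It then needs a congruence for $s_{\mathbb{R}}$ modulo $I^2$, and a proof that $s_{\mathbb{R}}\neq1$. We replace these steps by one observation. If $s\in\Gamma(I)$ has translation length $\ell>0$ and $m$ is the size of the matrix $L_s$, then
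$$\det(L_s-1)\in I^m\qquad\text{and}\qquad 0<|\det(L_s-1)|\leq(2\cosh(\ell/4))^m .$$
Taking the norm to $\mathbb{Q}$, in the manner of \cite{KSV,Mur}, gives the required bound on $\ell$ at once. The device is close to a familiar proof of Minkowski's lemma on torsion in congruence subgroups, but we know of no earlier use of it for \eqref{result}. Since the determinant never vanishes, it also covers lattices defined over $\mathbb{Q}$, for which $s_{\mathbb{R}}=1$ does occur (Remark~\ref{overQ}).

For the index, \cite{Mur} uses the spinor norm sequence, the orders of the finite orthogonal groups, and a computation of the kernel of reduction from $\p^{r+1}$ to $\p^r$ in the spin group. The analogous step in \cite{EKM} uses hyperspecial subgroups and the orders of finite groups of Lie type. We only apply the orbit--stabilizer formula modulo $I$. This is the classical way of counting orthogonal groups (cf.\ \cite[Chap.~III]{Artin}), and it works directly in the spin group. It loses a constant factor, which affects only $c$.

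Section~\ref{prelim} fixes the notation. Section~\ref{eigen} finds the moduli of the eigenvalues of a loxodromic element, and Section~\ref{length} deduces the bound on lengths. The index is estimated in Section~\ref{index}, and Section~\ref{proof} combines the two estimates.

\section{Preliminary material}\label{prelim}

\subsection{The spin group}
Let $n\geq2$ and let $k\subset\mathbb{R}$ be a totally real number field of degree $d$, with ring of integers $\Ok$ and Dedekind zeta function $\zeta_k$. Let $f$ be an \emph{admissible} quadratic form on $E=k^{n+1}$. This means that $f$ has signature $(1,n)$ and that $f^\sigma$ is definite for each of the $d-1$ non-trivial embeddings $\sigma:k\to\mathbb{R}$. Fix an orthogonal basis $e_1,\dots,e_{n+1}$ with $a_i=f(e_i)\in\Ok$.

The Clifford algebra $\mathscr{C}$ of $f$ is generated by the $e_i$, subject to $e_i^2=a_i$ and $e_ie_j=-e_je_i$ for $i\neq j$. In particular $x^2=f(x)$ for $x\in E$. The increasing products $e_A=\prod_{i\in A}e_i$, for $A\subset\{1,\dots,n+1\}$, form a basis of $\mathscr{C}$, whose dimension is thus $m=2^{n+1}$. The even part $\mathscr{C}^+$ is spanned by the $e_A$ with $|A|$ even, and $*$ is the anti-automorphism fixing every $e_i$. We put
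$$\Spin_f(k)=\{s\in\mathscr{C}^+\mid ss^*=1,\ sEs^*=E\},$$
and similarly over extensions of $k$. We write $L_s$ for the matrix of $x\mapsto sx$ in the basis $(e_A)$.

Identify $\Spin(1,n)$ with $\Spin_f(\mathbb{R})$, and $\mathbb{H}^n$ with one sheet of the hyperboloid $f=1$ in $E\otimes\mathbb{R}$. The action $\varphi_s(x)=sxs^{-1}$ makes $\Spin(1,n)$ a double cover of $\SO(1,n)^\circ$, and $\Spin_{f^\sigma}(\mathbb{R})$ a double cover of $\SO(n+1)$ for non-trivial $\sigma$ (see \cite{Che}). Hence the groups $\Spin_{f^\sigma}(\mathbb{R})$ are compact, as are the stabilizers in $\Spin(1,n)$ of points of $\mathbb{H}^n$. Recall that the eigenvalues of an element of a compact matrix group have modulus $1$.

\subsection{Congruence coverings}
Consider the ring $\Q=\bigoplus_A\Ok e_A$. For a non-zero ideal $I\subset\Ok$ put
$$\Lambda=\Spin_f(k)\cap\Q,\qquad \Lambda(I)=\{s\in\Lambda\mid s-1\in I\Q\}.$$
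Thus $\Lambda=\Spin_f(\Ok)$, and for $s\in\Lambda(I)$ all entries of $L_s-1$ lie in $I$. By the theorem of Borel and Harish-Chandra, $\Lambda$ is a lattice in $\Spin(1,n)$. An \emph{arithmetic subgroup of the first type} defined over $k$ is a subgroup $\Gamma\subset\Spin(1,n)$ commensurable with such a $\Lambda$. Its \emph{principal congruence subgroups} and the corresponding quotients are
$$\Gamma(I)=\Gamma\cap\Lambda(I),\qquad M_I=\Gamma(I)\backslash\mathbb{H}^n .$$
These are the definitions of \cite[Sec.~2]{Mur}. Other matrix representations of $\Spin_f$ are dealt with in Remark~\ref{embedding}.

An element $s$ is \emph{loxodromic} if $\varphi_s$ translates some geodesic along itself by a distance $\ell>0$, with or without rotation. The systole $\sys(M_I)$ is the least such $\ell$ over the loxodromic elements of $\Gamma(I)$. We use this as the definition for the finitely many $I$ for which $\Gamma(I)$ may have torsion (Remark~\ref{torsion}).

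\section{The eigenvalues of loxodromic elements in $\Spin(1,n)$}\label{eigen}

\begin{lemma}\label{moduli}
Let $s\in\Spin(1,n)$ be loxodromic with translation length $\ell$. Then $m/2$ of the eigenvalues of $L_s$ have modulus $e^{\ell/2}$, and the other $m/2$ have modulus $e^{-\ell/2}$.
\end{lemma}

\begin{proof}
Write the axis of $s$ as $t\mapsto u\cosh t+v\sinh t$, oriented in the direction of translation, where $u,v$ are orthogonal vectors with $u^2=1$ and $v^2=-1$. The element $J=vu$ satisfies $J^2=1$ and $J^*=-J$. It anticommutes with $u$ and $v$, and commutes with the vectors orthogonal to both. Put
$$h=\cosh(\ell/2)+J\sinh(\ell/2).$$
Then $hh^*=1$, and $h$ commutes with those orthogonal vectors. Since $Ju=v$ and $Jv=u$,
$$huh^{-1}=h^2u=u\cosh\ell+v\sinh\ell,\qquad hvh^{-1}=h^2v=u\sinh\ell+v\cosh\ell .$$
So $h\in\Spin(1,n)$, and $h$ acts on $u$ and $v$ as $s$ does. Therefore $s=hw$, where $w$ commutes with $u$ and $v$, and hence with $J$. As $w$ fixes the point $u\in\mathbb{H}^n$, the eigenvalues of $L_w$ have modulus $1$.

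Let $W_\pm$ be the $(\pm1)$-eigenspaces of the involution $L_J$. The invertible map $L_u$ exchanges them, so both have dimension $m/2$. They are preserved by $L_w$, and on $W_\pm$ we have $L_s=e^{\pm\ell/2}L_w$.
\end{proof}

\section{Lower bound for the translation lengths in $\Lambda(I)$}\label{length}

\begin{proposition}\label{lengthbound}
Let $I\subset\Ok$ be a non-zero ideal. If $s\in\Lambda(I)$ is loxodromic with translation length $\ell$, then $\N(I)\leq2^d\cosh(\ell/4)$. In particular
$$\ell\geq4\log(\N(I))-4d\log(2).$$
\end{proposition}

\begin{proof}
Let $\delta=\det(L_s-1)$. The entries of $L_s-1$ lie in $I$, so $\delta\in I^m$. By Lemma~\ref{moduli} we have $\delta\neq0$ and
$$|\delta|\leq(e^{\ell/2}+1)^{m/2}(e^{-\ell/2}+1)^{m/2}=(2\cosh(\ell/4))^m .$$
For a non-trivial embedding $\sigma$, the matrix $\sigma(L_s)$ represents an element of the compact group $\Spin_{f^\sigma}(\mathbb{R})$, so $|\sigma(\delta)|\leq2^m$. Hence
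\[
\N(I)^m\leq|\N_{k/\mathbb{Q}}(\delta)|\leq\bigl(2^d\cosh(\ell/4)\bigr)^m .
\]
The last assertion follows from $\cosh t\leq e^t$ for $t\geq0$.
\end{proof}

\begin{remark}\label{torsion}
In the same way one sees that $\Lambda(I)$ is torsion-free, and so $M_I$ is a manifold, when $\N(I)>2^d$. If $s\in\Lambda(I)$ has finite order and $s\neq1$, then $L_s-1$ has $j\geq1$ non-zero eigenvalues. Their product is the sum of the principal $j\times j$ minors. It is thus a non-zero element of $I^j$ whose conjugates have modulus at most $2^j$, and $\N(I)\leq2^d$.
\end{remark}

\section{The index $[\Lambda:\Lambda(I)]$}\label{index}

We first count the points of a sphere modulo $I$. The count over a finite field is classical \cite[Theorems 6.26 and 6.27]{LN}, and we include its proof.

\begin{lemma}\label{sphere}
Let $R=\Ok/I$, let $j\geq4$, and suppose that $2,b,b_1,\dots,b_j$ are units of $R$. Then the equation
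$$b_1x_1^2+\dots+b_jx_j^2=b$$
has at most $\zeta_k(2)\N(I)^{j-1}$ solutions in $R^j$.
\end{lemma}

\begin{proof}
Let $\p$ be a prime factor of $I$, let $q=\N(\p)$, and let $\nu$ be the number of solutions in the field $\mathbb{F}_q=\Ok/\p$. Take a non-trivial additive character $\psi$ and the quadratic character $\chi$ of $\mathbb{F}_q$. For $t\neq0$ we have $\sum_x\psi(tx^2)=\chi(t)\tau$, where the Gauss sum $\tau$ has modulus $\sqrt q$. Thus
$$q\nu=\sum_{t}\psi(-tb)\prod_{i=1}^j\sum_x\psi(tb_ix^2)=q^j+\chi(b_1\cdots b_j)\,\tau^j\sum_{t\neq0}\chi(t)^j\psi(-tb).$$
The last sum has modulus $1$ for $j$ even and $\sqrt q$ for $j$ odd. Hence $|\nu-q^{j-1}|=q^{\lfloor(j-1)/2\rfloor}\leq q^{j-3}$, that is, $\nu\leq q^{j-1}(1+q^{-2})$.

Since $b$ is a unit, the gradient $(2b_ix_i)_i$ at a solution is non-zero modulo $\p$. So lifting a solution from $\p^r$ to $\p^{r+1}$ imposes one non-trivial linear equation over $\mathbb{F}_q$, and there are exactly $q^{j-1}$ lifts. By the Chinese Remainder Theorem, the number of solutions in $R^j$ is at most
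\[
\N(I)^{j-1}\prod_{\p\mid I}\bigl(1+\N(\p)^{-2}\bigr)\leq\zeta_k(2)\N(I)^{j-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{indexbound}
If $I$ is prime to $2a_1\cdots a_{n+1}$, then
$$[\Lambda:\Lambda(I)]\leq\zeta_k(2)^{n-1}\N(I)^{\frac{n(n+1)}{2}}.$$
\end{proposition}

\begin{proof}
Let $G\simeq\Lambda/\Lambda(I)$ be the image of $\Lambda$ in $\Q/I\Q$, a free module over $R=\Ok/I$ with basis $(e_A)$. Let $G_j\subset G$ be the subgroup of elements commuting with $e_{j+1},\dots,e_{n+1}$, so that $G_{n+1}=G$. For $|A|$ even, conjugation by $e_i$ changes the sign of $e_A$ if $i\in A$ and fixes $e_A$ otherwise. As $2$ is a unit, the elements of $G_j$ involve only $e_1,\dots,e_j$.

Let $j\geq4$ and $g\in G_j$. Since $\Lambda$ preserves $E\cap\Q$ under conjugation, $ge_jg^{-1}=ge_jg^*$ is a linear combination of the $e_i$. It involves only $e_1,\dots,e_j$, and its square is $a_j$. It is therefore of the form $x_1e_1+\dots+x_je_j$ with
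$$a_1x_1^2+\dots+a_jx_j^2=a_j .$$
The stabilizer of $e_j$ in $G_j$ is $G_{j-1}$, so Lemma~\ref{sphere} gives
$$[G_j:G_{j-1}]\leq\zeta_k(2)\N(I)^{j-1}.$$

Finally, an element of $G_3$ is of the form $g=x_0+x_1e_2e_3+x_2e_1e_3+x_3e_1e_2$, and $gg^*=1$ reads
$$x_0^2+a_2a_3x_1^2+a_1a_3x_2^2+a_1a_2x_3^2=1 .$$
So $|G_3|\leq\zeta_k(2)\N(I)^3$, again by Lemma~\ref{sphere}. Multiplying these $n-1$ bounds proves the result, because $3+(3+4+\dots+n)=\frac{n(n+1)}2$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{theorem}[{Murillo \cite[Theorem 6.1]{Mur}}]\label{main}
Let $\Gamma\subset\Spin(1,n)$ be an arithmetic subgroup of the first type, defined over a totally real number field $k$. There are a finite set $S$ of primes of $\Ok$ and a constant $c$ such that
$$\sys(M_{I})\geq \frac{8}{n(n+1)}\log(\vol(M_{I}))-c$$
for every non-zero ideal $I\subset\Ok$ with no prime factor in $S$.
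\end{theorem}

\begin{proof}
Let $S$ consist of the primes dividing $2a_1\cdots a_{n+1}$, and let $V$ be the volume of $(\Gamma\cap\Lambda)\backslash\mathbb{H}^n$, which is finite. Since $[\Gamma\cap\Lambda:\Gamma(I)]\leq[\Lambda:\Lambda(I)]$, Proposition~\ref{indexbound} gives
$$\vol(M_I)\leq V\zeta_k(2)^{n-1}\N(I)^{\frac{n(n+1)}2}.$$
Since $\Gamma(I)\subset\Lambda(I)$, Proposition~\ref{lengthbound} gives
$$\sys(M_I)\geq4\log(\N(I))-4d\log(2).$$
The theorem follows with
\[
c=4d\log(2)+\frac{8}{n(n+1)}\log\bigl(V\zeta_k(2)^{n-1}\bigr).\qedhere
\]
\end{proof}

\begin{remark}\label{embedding}
The theorem also holds if congruence subgroups are defined by another faithful $k$-representation $\rho$ of $\Spin_f$. Let $\Gamma_\rho(I)$ be the group of $s\in\Gamma\cap\Spin_f(k)$ for which $\rho(s)-1$ has entries in $I$. Both $\rho$ and $L$ have determinant $1$. So the entries of $\rho(s)-1$ are polynomials over $k$, without constant term, in those of $L_s-1$, and conversely. Let $b\in\Ok$ be a common denominator of their coefficients.

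For $s\in\Gamma_\rho(I)$ the entries of $L_s-1$ lie in the fractional ideal $b^{-1}I$, and the proof of Proposition~\ref{lengthbound} applies to this ideal unchanged. Moreover $\Gamma_\rho(I)\supset\Gamma(bI)$, and $[\Lambda:\Lambda(bI)]\leq[\Lambda:\Lambda(b)]\,[\Lambda:\Lambda(I)]$ when $I$ is prime to $b$. It suffices to add the primes dividing $b$ to $S$ and to increase $c$.
\end{remark}

\begin{remark}\label{overQ}
In the arXiv version of \cite[Lemma 4.1]{Mur}, the inequality $s_{\mathbb{R}}\neq1$ comes from a definite conjugate of $f$, so that step requires $k\neq\mathbb{Q}$. Over $\mathbb{Q}$ it can fail even for loxodromic elements. Take $f=x_1^2-x_2^2-x_3^2-x_4^2$. Under $\Spin(1,3)\simeq\SL_2(\mathbb{C})$ the group $\Lambda$ is commensurable with $\SL_2(\mathbb{Z}[i])$, and $s_{\mathbb{R}}=\frac12\operatorname{Re}\operatorname{tr}(s)$. The matrix
$$\begin{pmatrix}1+it^2&t\\ it&1\end{pmatrix}$$
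is loxodromic, has $s_{\mathbb{R}}=1$, and lies in any given $\Lambda(I)$ for a sufficiently divisible integer $t>0$. A similar vanishing of traces is avoided in \cite{LLM} by passing to powers of $s$, at a cost in the multiplicative constant. Proposition~\ref{lengthbound} needs no such precaution.
\end{remark}

\end{document}
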